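\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\CT}{\textit{CT}}
\newcommand{\N}{\mathbb N}
\newcommand{\bin}[2]{\langle #1\rangle_{#2}}
\renewcommand{\le}{\leqslant}\renewcommand{\ge}{\geqslant}
\newcommand\es{\Lambda}

\title{On total conditional complexity of certain objects:\\
a proof without games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $N_n$ count the strings of Kolmogorov complexity below $n$, and let
$H_n$ be the first incompressible string of length $n$. Up to a constant
shift of $n$, each of these objects is computable from the other by a
program of constant length. Vereshchagin showed that, for suitable optimal
programming languages, a \emph{total} program may need $n/3-O(1)$ bits for
this task, and also for passing between the versions of one object in two
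languages. His proof constructs winning strategies in two games on a grid.
We give a short proof in which $N_n$ and $H_n$ are prescribed by explicit
formulas. It covers all four cases at once and raises the bound to
$n/2-O(\log n)$.
\end{abstract}

\section{Introduction}

The conditional Kolmogorov complexity $C(x|y)$ is the length of a shortest
program that transforms $y$ into $x$. If the program has to halt on all
inputs, we get the total conditional complexity $\CT(x|y)$. Strings with
$\CT(x|y)\gg C(x|y)$ can be built by diagonalization, see~\cite{MMSV}.
Vereshchagin~\cite{V} found such a gap for two classical objects attached
to an optimal programming language $U$:
\begin{enumerate}
\item $N^U_n$, the number of strings $x$ with $C_U(x)<n$;
\item $H^U_n$, the lexicographically least $n$-bit string $x$ with
$C_U(x)\ge n$.
\end{enumerate}
As in~\cite{V}, each object is understood to include its index $n$.

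For ordinary conditional complexity these objects are interchangeable: if
$X,Y\in\{N,H\}$ and $U,V$ are optimal, then $C(X^U_n|Y^V_{n+c})$ is bounded
for some constant $c$, see \cite[Theorem~15]{SUV}. For total complexity
this fails.

\begin{theorem}[{\cite[Theorems 2--5]{V}}]\label{th1}
For each of the inequalities
\begin{align*}
\CT(N^U_n|N^V_{n+c})&\ge (n-5)/3, & \CT(H^U_n|H^V_{n+c})&\ge (n-5)/3,\\
\CT(H^U_n|N^U_{n+c})&\ge (n-7)/3, & \CT(N^U_n|H^U_{n+c})&\ge (n-7)/3
\end{align*}
one can choose the optimal languages so that, for every $c$, the inequality
holds for infinitely many $n$.
\end{theorem}

The proof in~\cite{V}, the only one we know of, regards the current values
of the two objects as the coordinates of a token. An adversary pushes the
token and forbids cells. The strategy repeatedly selects a staircase with
few forbidden cells, brings the token back to it after each push, and
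steers around those cells; four kinds of moves have to be counted. The last
two inequalities need a second game, because a change of $H^U$ also
changes $N^U$.

In this paper we prove a stronger statement (Theorem~\ref{th2}) without
following any token. The idea is as follows. There is a number $z$,
approximable from below, that no short total program produces from an
incompressible string. We arrange that, for some number $t$ and up to
small errors,
\[
H^V_n=t,\qquad N^V_n=2t,\qquad H^U_n=t+z,\qquad N^U_n=2t+z,
\]
while the objects with index $n+c$ are known multiples of these. All four
numbers are incompressible, and in each of the four cases $z$ is a linear
combination of the two numbers involved. So no short total program
transforms one into the other.

The ingredients have the following origins. From~\cite{V} we keep the
sparse family of pairs $(n,n+c)$ and the device of putting an optimal
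language behind a prefix of zeros, so that the other programs can be used
to raise $N$ and $H$. Our $z$ replaces the height of the staircase, which
in~\cite{V} is also chosen by averaging. The overall plan is a finite
version of an argument about Chaitin's $\Omega$-numbers. The halting
problem is not truth-table reducible to an $\Omega$-number~\cite{CN}, so
two $\Omega$-numbers whose difference encodes it are truth-table
incomparable; such incomparable numbers were obtained by Figueira, Stephan
and Wu~\cite{FSW}. Lemma~\ref{l1} below is Chaitin's standard argument for
the incompressibility of $\Omega$. Lemma~\ref{l2} is an analogue of the
realization of $\Omega$-like reals as halting probabilities~\cite{CHKW}.
Lemma~\ref{l3} combines Shen's construction of non-stochastic
strings~\cite{Sh} with the fact that total maps preserve stochasticity,
see \cite[Sections 2.3--2.4]{VS}. We prove all three lemmas in full.

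Section~\ref{s2} fixes the notation and Section~\ref{s3} contains the
proof. Appendix~\ref{s5}, which is not needed for the proof, answers a
question from~\cite{V}: for $c=0$ the last two inequalities of
Theorem~\ref{th1} do not extend to all optimal languages.

\section{Preliminaries}\label{s2}

Strings and logarithms are binary, $\N=\{0,1,\dots\}$, and $\es$ is the
empty string. For a natural $a<2^k$, we write $\bin{a}{k}$ for its $k$-bit
notation, with leading zeros. In arithmetic expressions the string $H^U_k$
stands for the number it denotes.

A \emph{programming language} is a partial computable function $F(p,y)$ of
a program $p$ and an input $y$. We let $C_F(x|y)$ be the least length of a
$p$ with $F(p,y)=x$, and $C_F(x)=C_F(x|\es)$. Allowing only \emph{total}
programs, those for which $F(p,\cdot)$ is defined everywhere, we get
$\CT_F(x|y)$. A language $U$ is \emph{optimal} if
$C_U(x|y)\le C_F(x|y)+O(1)$ for every $F$. We fix a language $T$ such that
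$\CT_T(x|y)\le\CT_F(x|y)+O(1)$ for every $F$, and write $\CT=\CT_T$.

Take an optimal language and prepend seven zeros to all its programs. Call
the resulting optimal language $W$, and write $C=C_W$. A program $p$ is
\emph{halting} if $W(p,\es)$ is defined. Let $w_k$ be the number of halting
programs of length less than $k$. Then
\[
w_k\le 2^{k-7}.
\]

We consider families $(a_k)$ of natural numbers indexed by a decidable
subset of $\N$.
\begin{itemize}
\item A family is \emph{lower semicomputable} if an algorithm, given $k$,
produces a non-decreasing sequence of natural numbers with limit $a_k$.
An example is $(w_k)$. Sums, and more generally computable non-decreasing
functions, preserve this property.
\item A family is \emph{admissible} if $a_k\le 2^{k-4}$ and $a_k=w_k+u_k$
for a lower semicomputable family $(u_k)$ of natural numbers.
\end{itemize}

\section{Results}\label{s3}

\begin{theorem}\label{th2}
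There are optimal programming languages $U,V$ and a constant $d$ with the
following property. For every $c\ge0$ there are infinitely many $n$ for
which all the four quantities
\[
\CT(N^U_n|N^V_{n+c}),\quad \CT(H^U_n|H^V_{n+c}),\quad
\CT(H^U_n|N^U_{n+c}),\quad \CT(N^U_n|H^U_{n+c})
\]
are at least $n/2-d\log n$.
\end{theorem}

Since $n/2-d\log n>n/3$ for large $n$, this implies Theorem~\ref{th1}.

\begin{proof}
We use three lemmas. The first says that admissible numbers are
incompressible, the second lets us prescribe $H$ and $N$, and the third
supplies the number $z$.

\begin{lemma}\label{l1}
If $(a_k)$ is admissible, then $C(\bin{a_k}{k})\ge k-O(1)$.
\end{lemma}

\begin{lemma}\label{l2}
For any admissible families $(g_k)_{k\in K}$ and $(h_k)_{k\in K}$ there is
an optimal language $U$ such that for all $k\in K$
\[
H^U_k=\bin{h_k}{k},\qquad N^U_k=\sum_{j\in K,\ j\le k}(g_j+h_j).
\]
\end{lemma}

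\begin{lemma}\label{l3}
There is a lower semicomputable family $(z_n)_{n\ge32}$ with $z_n<2^{n-5}$
such that for all $n\ge32$ and all strings $y$ of length $n$
\[
\CT(z_n|y)<\lfloor n/2-2\log n\rfloor
\quad\Longrightarrow\quad C(y)\le n-2\log n+O(1).
\]
\end{lemma}

\emph{The languages.}
Fix a computable sequence $c_0,c_1,\dots$ with $c_i\le i$ that takes every
natural value infinitely often. Let
\[
n_0=32,\qquad m_i=n_i+c_i,\qquad n_{i+1}=2^{m_i},
\]
and let $K$ be the decidable set of all $n_i$ and $m_i$. From now on
$n,m,c$ stand for $n_i,m_i,c_i$. Note that $2^c\le 2^i\le n$. We will prove
the four bounds for all large $i$. Put
\[
t_n=w_n+\lfloor w_m/2^c\rfloor,\qquad t_m=w_m+2^cw_n.
\]
The two formulas agree when $c=0$, and $t_k\le2^{k-6}$ for $k\in\{n,m\}$.
Define $V$ and $U$ by Lemma~\ref{l2}, taking for $k\in\{n,m\}$
\begin{align*}
&g_k=t_k,\quad h_k=t_k &&\text{for } V,\\
&g_k=t_k,\quad h_k=t_k+2^{k-n}z_n &&\text{for } U.
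\end{align*}
These families are admissible, since $2^{k-6}+2^{k-5}<2^{k-4}$.

\emph{The values of the objects.}
Write $t=t_n$ and $z=z_n$. We have $t_m=2^ct+r$ with $0\le r<2^c\le n$.
In the sum from Lemma~\ref{l2}, the terms with $j<n$ contribute less than
$n$, because these indices satisfy $j\le\log n$ and $g_j+h_j\le2^{j-3}$.
Let $\mu=1$ if $c=0$, and $\mu=1+2^c$ otherwise. Then Lemma~\ref{l2} shows
that in every row of the table
\[
\begin{array}{cc|ccc|c}
X & Y & x & y & \lambda & z\\ \hline
N^U_n & N^V_m & 2t+z & 2t   & \mu & x-y\\
H^U_n & H^V_m & t+z  & t    & 2^c & x-y\\
H^U_n & N^U_m & t+z  & 2t+z & \mu & 2x-y\\
N^U_n & H^U_m & 2t+z & t+z  & 2^c & 2y-x
\end{array}
\]
we have
\[
X=x+\alpha,\qquad Y=\lambda y+\beta
\]
with natural numbers $\alpha,\beta,\lambda\le3n$. The last column expresses
$z$ through $x$ and~$y$.

\emph{The lower bound.}
Fix a row and a total program $p$ that maps $Y$ to $X$. Given $\bin{y}{n}$,
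we can compute $Y=\lambda y+\beta$, apply $p$, subtract $\alpha$, and find
$z$ from the last column. Let this procedure output $0$ whenever an
intermediate value has the wrong format or is out of range. Then it halts
on all inputs, since $p$ does. It is specified by $p$ and a self-delimiting
code of the row and of $n,m,\alpha,\beta,\lambda$. Hence
\[
\CT(z|\bin{y}{n})\le\CT(X|Y)+O(\log n).
\]
On the other hand, the numbers $y$ of this row, for $n=n_0,n_1,\dots$, form
an admissible family: $y-w_n$ is lower semicomputable and
$y\le2t+z\le2^{n-4}$. By Lemma~\ref{l1} we have $C(\bin{y}{n})\ge n-O(1)$.
So for large $i$ Lemma~\ref{l3} gives
$\CT(z|\bin{y}{n})\ge\lfloor n/2-2\log n\rfloor$, and therefore
$\CT(X|Y)\ge n/2-O(\log n)$. No constant here depends on $i$, so the
theorem follows from the lemmas.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l1}]
The string $\bin{a_k}{k}$ tells us both $k$ and $a_k=w_k+u_k$. Enumerate
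the halting programs of length less than $k$ and approximate $u_k$ from
below, until the two counts add up to $a_k$. At that moment we have seen
all these programs, so we can print the first string that none of them
outputs. It has complexity at least $k$, and we have computed it from
$\bin{a_k}{k}$ by a fixed algorithm.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l2}]
By Lemma~\ref{l1} there is an integer $e\ge1$ such that
$C(\bin{h_k}{k})\ge k-e$ for all $k\in K$. Uniformly in $k\in K$ we
enumerate a finite set $L_k$, running four sources of strings in parallel:
\begin{itemize}
\item[(a)] the enumeration of $L_j$, where $j$ is the predecessor of $k$ in
$K$, if there is one;
\item[(b)] the strings $\bin{i}{k}$ with $i<h_k$;
\item[(c)] the string $W(p,\es)$, once for each halting $p$ with $|p|<k-e$;
\item[(d)] the string $1$, once for each halting $p$ with $k-e\le|p|<k$,
and $g_k-w_k$ more times.
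\end{itemize}
This is possible because $h_k$ and $g_k-w_k$ are lower semicomputable.
Each string delivered by a source is put in $L_k$. If it is there already,
we put in $L_k$ a new string beginning with $1$ instead. Thus each delivery
adds exactly one element. Source (b) makes $h_k$ deliveries, and sources
(c) and (d) together make $g_k$. By induction,
\[
|L_k|=\sum_{j\in K,\ j\le k}(g_j+h_j)<2^{k-2}.
\]

Let $U(0^ep,y)=W(p,y)$, which makes $U$ optimal. For $k\in K$, $k\ge2$, let
$U(1\bin{i}{k-2},y)$ be the $i$th element enumerated into $L_k$, counting
from zero. In all other cases $U$ is undefined. Every element of $L_k$ thus
has a program of length $k-1$. Conversely, by (a) and (c), every value
$U(q,\es)$ with $|q|<k$ lies in $L_k$. So $L_k=\{x\mid C_U(x)<k\}$, which
gives the formula for $N^U_k$.

Again by induction, every element of $L_k$ either begins with $1$, or has
$W$-complexity less than $k-e$, or equals $\bin{i}{j}$ for some $j\in K$
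and $i<h_j$. The string $\bin{h_k}{k}$ is of none of these kinds. All
smaller $k$-bit strings are in $L_k$ by (b), so $H^U_k=\bin{h_k}{k}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l3}]
Let $s=\lfloor n/2-2\log n\rfloor$. Let $P$ be the set of programs $p$ with
$|p|<s$ such that $T(p,y)$ is defined for all $y\in\{0,1\}^n$. Given $n$,
we can enumerate $P$, and $|P|<2^s$. Call a number $z$ \emph{popular} if
$T(p,y)=z$ for at least $2^{s+5}$ pairs $(p,y)\in P\times\{0,1\}^n$. Let
$z_n$ be the least number that is not popular. There are fewer than
$2^{s+n}$ pairs, so $z_n<2^{n-5}$. The popular numbers can be enumerated
given $n$, so $(z_n)$ is lower semicomputable.

Suppose that $|y|=n$ and $\CT(z_n|y)<s$. Then $T(p,y)=z_n$ for some
$p\in P$. Knowing $n$ and $|P|$, we can find $P$, then $z_n$, and then the
list of all pairs in $P\times\{0,1\}^n$ that $T$ maps to $z_n$. This list
has fewer than $2^{s+5}$ entries. So $y$ is determined by $n$, by $|P|$ and
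by the position of $(p,y)$ in the list, whence
\[
C(y)\le 2\log n+s+(s+5)+O(1)\le n-2\log n+O(1).\qedhere
\]
\end{proof}

\section{Open problems}

1. The four quantities in Theorem~\ref{th2} are at most $n+O(\log n)$. Can
the lower bound be raised to $n-O(1)$?

2. Is there one optimal language $U$ such that $\CT(H^U_n|N^U_{n+c})$ and
$\CT(N^U_n|H^U_{n+c})$ are bounded in $n$ for every fixed $c$?
Theorem~\ref{th3} achieves this for $c=0$.

\appendix

\section{A language for which the two objects are equivalent}\label{s5}

It is asked in~\cite{V} whether the unboundedness of
$\CT(H^U_n|N^U_{n+c})$ and $\CT(N^U_n|H^U_{n+c})$ for all $c$ is a property
of every optimal $U$. Lemma~\ref{l2} gives a counterexample with $c=0$.

\begin{theorem}\label{th3}
There is an optimal programming language $U$ such that
$0\le N^U_n-5H^U_n\le3$ for all $n$. In particular, $\CT(H^U_n|N^U_n)$ and
$\CT(N^U_n|H^U_n)$ are bounded.
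\end{theorem}

\begin{proof}
Let $S_{-1}=0$, and for all $k\in\N$ put
\[
g_k=4w_k,\qquad h_k=w_k+\lfloor S_{k-1}/4\rfloor,\qquad
S_k=S_{k-1}+g_k+h_k.
\]
If $S_{k-1}\le2^{k-3}$, then $g_k,h_k\le2^{k-4}$ and $S_k\le2^{k-2}$, so
these bounds hold for all $k$. The number $S_k$ is a computable
non-decreasing function of $w_0,\dots,w_k$. Hence $(g_k)$ and $(h_k)$ are
admissible. For the language $U$ provided by Lemma~\ref{l2} with $K=\N$,
\[
N^U_k=S_{k-1}+4w_k+h_k=5H^U_k+(S_{k-1}\bmod 4).\qedhere
\]
\end{proof}

\end{document}
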